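\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{microtype,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\newcommand{\defemph}{\textbf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\title{Zilber's Trichotomy for B\"uchi Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the geometries of the strongly minimal structures interpretable in models of B\"uchi arithmetic $(\N,+,V_k)$. Every such structure is locally modular, and the division rings that occur are exactly the algebraic extensions of finite fields and the finite-dimensional central division algebras over global fields. When the division ring is of the second kind, only the prime model can be automatic.
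\end{abstract}

\maketitle

\section{Introduction}

A structure is \defemph{automatic} if its elements can be written as finite words in such a way that finite automata recognize its universe and its basic relations. Fix $k\ge 2$ and write $V_k(n)$ for the largest power of $k$ dividing $n$. It follows from the B\"uchi--Bruy\`ere theorem that the automatic structures are those interpretable in \defemph{B\"uchi arithmetic} $(\N,+,V_k)$; see \cite{BHMV94,BG04}. To ask what finite automata can express is therefore to ask what lies below B\"uchi arithmetic.

Among reducts that retain addition there is very little room. B\`es \cite{Bes97} proved that a $k$-automatic set $X\subseteq\N$ which is not eventually periodic defines the set $k^{\N}$ of powers of $k$ over $(\N,+)$. Bell, Block Gorman, and Schulz \cite{BBS26} proved that $(\N,+,X)$ is then interdefinable with either $(\N,+,k^{\N})$ or $(\N,+,V_k)$, and Schulz \cite{Sch26} has a partial result towards higher arity. There are also classifications inside particular algebraic classes, such as ordinals \cite{Del04}, Boolean algebras \cite{KNRS07}, and finitely generated groups \cite{OT05}. For arbitrary automatic structures no such list can be expected, since their isomorphism problem is $\Sigma^1_1$-complete \cite{KNRS07}.

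In this situation model theory suggests classifying the geometries of the irreducible pieces, the strongly minimal sets. Zilber conjectured that a strongly minimal set is trivial, or has the geometry of a vector space, or interprets an infinite field. Hrushovski \cite{Hru93} refuted this. It has since been a central problem to decide whether the trichotomy holds for the structures interpretable in a given theory; for algebraically closed fields this was completed only recently \cite{Cas22,CHY24}. No infinite field is automatic \cite{KNRS07}, but this does not exclude examples like Hrushovski's, which interpret no infinite group. Moreover, the usual tools of a tame ambient theory are missing, as B\"uchi arithmetic has TP$_2$.

In this paper we prove the trichotomy for B\"uchi arithmetic and identify all the geometries that occur. A \defemph{global field} is a finite extension of $\Q$ or of some $\F_p(t)$.

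\begin{thm}\label{thm:main}
Let $\calD$ be a strongly minimal structure that is interpretable, with parameters, in a model of the theory of $(\N,+,V_k)$. Then $\calD$ is locally modular, and exactly one of the following holds:
\begin{enumerate}[\normalfont (i)]
\item $\calD$ is trivial;
\item the division ring of $\calD$ is an algebraic extension of a finite field;
\item the division ring of $\calD$ is a finite-dimensional central division algebra over a global field.
\end{enumerate}
Conversely, every division ring in {\normalfont (ii)} or {\normalfont (iii)} is the division ring of an automatic strongly minimal structure.
\end{thm}

Thus no model of the theory of Hrushovski's strongly minimal set is automatic. The projective geometry over the rational quaternions occurs, while those over $\Q(t)$, $\F_p(s,t)$, and $\overline{\Q}$ do not. We allow countable languages, but the converse uses a finite language except for the infinite fields in (ii).

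The question of which models of an uncountably categorical theory can be automatic goes back to Khoussainov and Nerode \cite{KN08}. Semukhin and Stephan \cite{SS13} gave a theory with infinitely many countable models of which only the prime one is automatic. We show that this behaviour is forced throughout case (iii).

\begin{thm}\label{thm:prime}
An automatic strongly minimal structure in case {\normalfont (iii)} has no proper elementary substructure. In particular, it is the prime model of its theory.
\end{thm}

Applied to $(\Q^2,+)$, this gives Tsankov's theorem \cite{Tsa11} that $(\Q,+)$ is not automatic. His proof rests on Freiman's structure theorem, which we do not need.

The proofs use two properties of finite automata. First, cutting words at a position splits a definable relation into boundedly many Cartesian products. This is the decomposition behind Delhomm\'e's method \cite{Del04}. Second, there are arbitrarily large finite sets that each definable function expands by only a bounded factor. Such sets were used by Tsankov \cite{Tsa11} and, for infinite words, by Abu Zaid, Gr\"adel, Kaiser, and Pakusa \cite{AGKP14}. If local modularity fails, the second property gives a point--curve incidence graph with many edges, and the first then forces it to contain a large complete bipartite graph, which is impossible. Incidence bounds have been linked to linearity in other settings, for example in \cite{BCSTT21}. To control the division ring we combine the same finite sets with Ruzsa's covering argument \cite{Ruz99}. The passage from almost invariant sets to the degree of a division ring over a subfield is in the spirit of Zhang's work on lower transcendence degree \cite{Zha98}.

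The paper is organized as follows. In \S\ref{sec:pre} we collect background and establish the two properties above. In \S\ref{sec:mod} we prove local modularity, and in \S\ref{sec:div} we complete the proof of Theorem \ref{thm:main}. Theorem \ref{thm:prime} is proved in \S\ref{sec:prime}. Consequences and open questions appear in \S\ref{sec:fur}.

\section{Preliminaries}\label{sec:pre}

All languages are countable, and ``definable'' means definable with parameters.

\subsection{Automatic structures}

We identify the universe of an automatic structure with a regular language. Automata read tuples of words synchronously from left to right, with the shorter words padded at the end. If the language of the structure is infinite, we ask only that each basic relation be recognized by some automaton. Relations definable in an automatic structure are automatic, and so are structures interpretable in one \cite{KN95,BG04}.

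We need three standard facts. For the first two see \cite[\S3]{Tsa11}, and for the third see \cite{SYZS92}.

\begin{fact}\label{fact:growth}
Let $L$ be a regular language and let $L_{\le n}$ be the set of its words of length at most $n$.
\begin{enumerate}[\normalfont (a)]
\item There is $C$ such that $|L_{\le n+1}|\le C|L_{\le n}|$ for all large $n$.
\item Let $S\subseteq L^{r+1}$ be automatic, and suppose that for each $x\in L^r$ there are only finitely many $y$ with $(x,y)\in S$. Then there is $c$ such that $(x,y)\in S$ and $x\in (L_{\le n})^r$ imply $y\in L_{\le n+c}$.
\item If $L$ has a bounded number of words of each length, then $L$ is a finite union of languages of the form $uv^*w$.
\end{enumerate}
\end{fact}

\subsection{Boxes and cells}

It costs nothing to work with infinite words. Let $\calS=(\N,\calP(\N);<,\in)$ be the monadic second-order structure of the natural numbers, viewed as a two-sorted first-order structure. Fix an $\aleph_1$-saturated elementary extension $\calS^*$. We call the elements of its first sort \defemph{positions}. Every nonempty definable set of positions has a least element, and every nonzero position has a predecessor. A \defemph{word} of $\calS^*$ is an $r$-tuple from the second sort, regarded as a map from positions to the finite alphabet $\Sigma=\{0,1\}^r$. A tuple of words is again a word. A structure is \defemph{definable in $\calS^*$} if its universe is a definable set of words and its basic relations are definable. Such a structure is $\aleph_1$-saturated.

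Base-$k$ expansions give a copy of B\"uchi arithmetic definable in $\calS$. In a model of B\"uchi arithmetic, definable quotients can be eliminated by taking lexicographically least representatives. Hence every structure interpretable in such a model is elementarily equivalent to a structure definable in $\calS^*$.

\begin{defn}
Positions $i_1\le\dots\le i_n$ cut the set of all positions into the intervals $[0,i_1),[i_1,i_2),\dots,[i_n,\infty)$. A set of words is a \defemph{box} for these cuts if it is the Cartesian product of its sets of restrictions to these intervals.
\end{defn}

\begin{lem}\label{lem:box}
For each definable set of words $S$ there is a positive integer $w(S)$ such that, for any $n$ cuts, $S$ is a disjoint union of at most $w(S)^n$ boxes.
\end{lem}
\begin{proof}
Define the \emph{state} of $x\in S$ at $i$ to be the set of all $y|_{\ge i}$ such that the spliced word $x|_{<i}\,y|_{\ge i}$ lies in $S$. By B\"uchi's theorem \cite{Buc62}, the formula defining $S$ is evaluated in $\calS$ by a B\"uchi automaton that reads $x$ together with the parameters. Suppose it has $q$ states. For fixed parameters and fixed $i$, the state of $x$ at $i$ is determined by the set of automaton states reachable after $i$ letters, so it takes at most $2^q$ values. This bound is a first-order statement, so it holds in $\calS^*$. Put $w(S)=2^q$.

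If $x,y\in S$ have the same state at $i$, then $x|_{<i}\,y|_{\ge i}$ lies in $S$. This word has the states of $x$ up to $i$ and the states of $y$ from $i$ on. Hence the elements of $S$ with prescribed states at the $n$ cuts form a box.
\end{proof}

For the rest of this subsection, $D$ is an infinite definable set of words over $\Sigma$.

\begin{defn}
A \defemph{window} is an interval $J=[i,j)$ of positions. We write $N(J)$ for the number of restrictions of elements of $D$ to $J$. A \defemph{$J$-cell} is the set of all elements of $D$ that agree outside $J$ with a given word. A $J$-cell $U$ is \defemph{full} if $N(J)$ is finite and $|U|\ge N(J)/w(D)^2$.
\end{defn}

Note that $|U|\le N(J)$ for every $J$-cell $U$, and that a window may contain infinitely many positions.

\begin{lem}\label{lem:window}
Let $E$ be a countable set of positions and let $n\ge2$ be an integer. There is a window $J$ disjoint from $E$ with $n\le N(J)\le|\Sigma|n$, and there is a full $J$-cell.
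\end{lem}
\begin{proof}
The inequalities are first-order conditions on the endpoints of $J$, so by saturation we may assume that $E$ is finite. As $D$ is infinite, there is a position $j$ above $E$ with $N([0,j))>(|\Sigma|n)^{|E|+1}$. The function $N$ is submultiplicative under concatenation of windows, and a single position contributes a factor of at most $|\Sigma|$. Removing $E$ from $[0,j)$ leaves at most $|E|+1$ windows, so one of them, say $[i,i')$, has $N([i,i'))\ge n$. Let $j'>i$ be least with $N([i,j'))\ge n$. Then $J=[i,j')$ is as required.

Now split $D$ into at most $w(D)^2$ boxes for the cuts $i,j'$. One box has at least $N(J)/w(D)^2$ restrictions to $J$. All of them can be combined with the same letters outside $J$, which gives a full $J$-cell.
\end{proof}

\begin{lem}\label{lem:image}
Let $S\subseteq D^{r+1}$ be definable, and suppose that for each $x\in D^r$ there are at most $m$ elements $y$ with $(x,y)\in S$. For $U\subseteq D$ put
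\[S[U]=\{y : (x,y)\in S\text{ for some }x\in U^r\}.\]
There is $C$ such that, for every window $J$ and every full $J$-cell $U$, the set $S[U]$ has at most $C$ restrictions to the complement of $J$, and $|S[U]|\le C|U|$.
\end{lem}
\begin{proof}
Split $S$ into boxes for the two endpoints of $J$. Suppose that $(x,y)$ and $(x',y')$ lie in the same box, with $x,x'\in U^r$. Let $y''$ agree with $y$ on $J$ and with $y'$ elsewhere. Since $x$ and $x'$ agree outside $J$, we have $(x,y'')\in S$. Keeping $(x,y)$ fixed, we see that there are at most $m$ possibilities for $y'$ outside $J$. So $S[U]$ has at most $m\,w(S)^2$ restrictions to the complement of $J$. It has at most $N(J)\le w(D)^2|U|$ restrictions to $J$.
\end{proof}

\subsection{Strongly minimal structures}

We refer to \cite{Mar02,Pil96} for the material in this subsection. An infinite structure $\calD$, with universe $D$, is \defemph{strongly minimal} if in every elementary extension each definable subset of the universe is finite or cofinite. Algebraic closure is then a pregeometry. The structure is \defemph{trivial} if, in a saturated model, $\acl(A)=\bigcup_{a\in A}\acl(a)$ for all nonempty $A$. It is \defemph{locally modular} if the pregeometry becomes modular once a non-algebraic element is named. We write $\rk$ for Morley rank, which is finite and additive in $\calD^{\mathrm{eq}}$.

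\begin{fact}[{\cite[Theorem 8.2.11]{Mar02}}]\label{fact:linear}
An $\aleph_1$-saturated strongly minimal structure $\calD$ is locally modular if and only if every stationary type of rank one in $D^2$ has a canonical base of rank at most one.
\end{fact}

Suppose that $\calD$ is locally modular and not trivial. Then the geometry of a saturated model, localized at a countable elementary substructure, is the projective geometry of an infinite-dimensional left vector space over a division ring $K$. We call $K$ the \defemph{division ring of $\calD$}. It depends only on the theory of $\calD$.

A \defemph{quasi-endomorphism} of an abelian group $G$ is a subgroup $\sigma\le G\times G$ whose first projection is surjective and has finite kernel. For $x\in G$ we write $\sigma(x)=\{y:(x,y)\in\sigma\}$, and for $A\subseteq G$ we write $\sigma(A)=\bigcup_{x\in A}\sigma(x)$. The following is due to Hrushovski \cite{Hru87} and Hrushovski and Pillay \cite{HP87}; see also \cite[Chapters 4 and 5]{Pil96}.

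\begin{fact}\label{fact:group}
Let $\calD$ be a non-trivial locally modular strongly minimal structure with division ring $K$, and let $\calD_0\preceq\calD$. Then $\calD$ interprets over $D_0$ a strongly minimal abelian group $G$ with the following property. Let $G_0$ be its group of points in $\calD_0$, and let $\pi\colon G\to V=G/G_0$ be the quotient map. Then $V$ is a left $K$-vector space, and every $s\in K$ is induced by a $D_0$-definable quasi-endomorphism $\sigma$, meaning that $\pi y=s\,\pi x$ whenever $(x,y)\in\sigma$.
\end{fact}

\section{Proof of local modularity}\label{sec:mod}

This section is devoted to the following result.

\begin{thm}\label{thm:mod}
Every strongly minimal structure definable in $\calS^*$ is locally modular.
\end{thm}

We first extract from a failure of local modularity a relation that behaves like the incidence relation $x_2=x_3x_1+x_4$ between points $(x_1,x_2)$ and lines $(x_3,x_4)$ over a field. We then restrict this relation to a large full cell and cut the window in two. For a suitable cut, both halves carry many incidences. Varying the lines on one half and the points on the other then produces many points lying on many common lines.

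\begin{lem}\label{lem:incidence}
Let $\calD$ be an $\aleph_1$-saturated strongly minimal structure that is not locally modular. There are a definable set $I\subseteq D^4$ and a positive integer $m$ such that:
\begin{enumerate}[\normalfont (a)]
\item any three coordinates of an element of $I$ leave at most $m$ possibilities for the remaining one;
\item for every finite $U\subseteq D$, all but at most $m|U|^2$ triples $(x_1,x_2,x_3)\in U^3$ extend to an element $(x_1,x_2,x_3,x_4)$ of $I$;
\item there are no $A,A'\subseteq D^2$ with $|A|=|A'|=m$ and $A\times A'\subseteq I$.
\end{enumerate}
\end{lem}
\begin{proof}
We work in $\calD^{\mathrm{eq}}$. By Fact \ref{fact:linear}, there is a stationary type $p$ of rank one in $D^2$ whose canonical base $e$ has rank $d\ge2$. Let $c_0,\dots,c_d$ be independent realizations of $p|_e$. For $0\le i<d$, additivity gives
\[\rk(e/c_1\dots c_{i+1})=\rk(e/c_1\dots c_i)+1-\rk(c_{i+1}/c_1\dots c_i).\]
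The last rank is $1$ or $2$. If it is $1$, then $\tp(c_{i+1}/ec_1\dots c_i)$ does not fork over $c_1\dots c_i$, and so $e\in\acl(c_1\dots c_i)$. By induction, $\rk(e/c_1\dots c_i)=d-i$ and $\rk(c_1\dots c_i)=2i$ for $i\le d$. By indiscernibility the same holds for any $i$ of the points $c_0,\dots,c_d$. Neither coordinate of $c_1$ is algebraic over $e$: otherwise stationarity would make $c_1$ and $c_2$ share that coordinate, whereas $\rk(c_1c_2)=4$.

Write $c_0=(a_1,a_2)$, $c_1=(b,a_3)$, and $c_2=(b',a_4)$. Put
\[a=(a_1,a_2),\qquad \ell=(a_3,a_4),\qquad B=\{b,b',c_3,\dots,c_d\}.\]
The elements $b,b'$ are independent and generic over $ec_3\dots c_d$, so $\rk(e/B)=2$. We have $\ell\in\acl(Be)$ and $e\in\acl(B\ell)$. Since $a$ is independent from $B\ell$ over $e$, the type $\stp(a/B\ell)$ has rank one and canonical base $e$, and neither $a_1$ nor $a_2$ lies in $\acl(B\ell)$. Thus $q=\tp(a\ell/B)$ has rank $3$, and each of $a_1,a_2$ is algebraic over $B$ and the other three coordinates. The same holds for $a_3$ and $a_4$, because $e$ lies in both $\acl(Bc_0c_1)$ and $\acl(Bc_0c_2)$. Hence some formula in $q$ satisfies (a), and $a_1,a_2,a_3$ are independent and generic over $B$.

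We claim that some formula in $q$ satisfies (c) for some $m$. If not, every formula in $q$ contains arbitrarily large products $A\times A'$. By compactness there are then $a^*,\ell_1,\ell_2$ such that $(a^*,\ell_1)$ and $(a^*,\ell_2)$ realize $q$, while
\[\ell_2\notin\acl(B\ell_1)\qquad\text{and}\qquad a^*\notin\acl(B\ell_1\ell_2).\]
Then $\stp(a^*/B\ell_1\ell_2)$ has rank one, so it is a non-forking extension of both $\stp(a^*/B\ell_1)$ and $\stp(a^*/B\ell_2)$. Its canonical base is therefore interalgebraic over $B$ with both $\ell_1$ and $\ell_2$, a contradiction.

Properties (a) and (c) pass to subsets, so some $B$-definable set $I$ in $q$ has both. The set of triples that do not extend to $I$ is $B$-definable and omits the generic type of $D^3$. So each of these triples has a coordinate that is algebraic over $B$ and the other two. By compactness, they are covered by finitely many sets in each of which some two coordinates leave boundedly many possibilities for the third. This gives (b) after increasing $m$.
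\end{proof}

The next lemma selects the cut.

\begin{lem}\label{lem:cut}
Let $D$ be an infinite definable set of words over $\Sigma$, and put $w=w(D)$. Let $J=[i,j)$ be a window and let $U$ be a finite $J$-cell with $|U|>w^2$. There are a position $h\in(i,j]$ and sets $U_1,U_2\subseteq U$, each of size at least $|U|/(w|\Sigma|)$, such that $U_1$ has at most $|U|^{1/2}$ restrictions to $[h,j)$ and $U_2$ has at most $|U|^{1/2}$ restrictions to $[i,h)$.
\end{lem}
\begin{proof}
Call $h\in[i,j]$ \emph{late} if some subset of $U$ of size at least $|U|/w$ has at most $|U|^{1/2}$ restrictions to $[h,j)$. This condition is definable, since $U$ is finite. The position $j$ is late, and $i$ is not, since $|U|/w>|U|^{1/2}$. Let $h$ be the least late position and let $U_1$ witness that it is late.

Intersecting $U$ with the boxes of $D$ for the cut $h-1$ splits $U$ into at most $w$ products $X\times Y$, where $X$ consists of restrictions to $[i,h-1)$ and $Y$ of restrictions to $[h-1,j)$. Take one of size at least $|U|/w$. As $h-1$ is not late, $|Y|>|U|^{1/2}$, and so $|X|<|U|^{1/2}$. Let $U_2$ consist of the elements of this product that carry its most frequent letter at position $h-1$.
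\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}]
Suppose that $\calD$ is a counterexample, and take $I$ and $m$ from Lemma \ref{lem:incidence}. By Lemma \ref{lem:window}, there is a window $J=[i,j)$ with $N=N(J)$ finite and as large as we wish, together with a full $J$-cell $U$. Take $h,U_1,U_2$ from Lemma \ref{lem:cut}. In what follows, the constants implied by $\ll$ and $\gg$ depend only on $D$, $I$, and $m$.

By (b), the number of triples in $U_1\times U_2\times U$ that extend to $I$ is $\gg N^3$. Choose one extension of each, and split $I$ into at most $w(I)^3$ boxes for the cuts $i,h,j$. One box contains a set $T$ of $\gg N^3$ of the chosen quadruples. Let $E^-$ and $E^+$ be the sets of restrictions of elements of $T$ to $[i,h)$ and to $[h,j)$. Distinct triples from $U$ differ on $J$, so
\begin{equation}\label{eq:many}
|E^-|\,|E^+|\gg N^3.
\end{equation}
From now on we fill in the positions outside $J$ from one fixed element of $T$. Because $T$ lies in a box contained in $I$, every pair in $E^-\times E^+$ then gives an element of $I$.

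For $1\le r\le4$, let $X_r$ and $Y_r$ be the projections of $E^-$ and $E^+$ to the $r$th coordinate. Each pair in $X_r\times Y_r$ is the restriction to $J$ of an element of $D$. Together with the choice of $U_1$ and $U_2$, this gives
\begin{equation}\label{eq:upper}
|X_r|\,|Y_r|\le N\quad(1\le r\le4),\qquad |Y_1|\le N^{1/2},\qquad |X_2|\le N^{1/2}.
\end{equation}
Fixing an element of one of $E^-,E^+$ shows that the other inherits property (a). Hence, for all $s,s'\in\{1,2,3,4\}$,
\begin{equation}\label{eq:three}
|E^-|\le m\prod_{r\ne s}|X_r|\qquad\text{and}\qquad |E^+|\le m\prod_{r\ne s'}|Y_r|.
\end{equation}

We now combine (\ref{eq:many}), (\ref{eq:upper}), and (\ref{eq:three}). Taking $s=s'=4$ gives $|X_r|\,|Y_r|\gg N$ for $r\le3$, and therefore $|X_1|\gg N^{1/2}$ and $|Y_2|\gg N^{1/2}$. For arbitrary $s,s'$ we get
\[N^3\ll \frac{N^4}{|X_s|\,|Y_{s'}|}.\]
The cases $s'=2$ and $s=1$ show that $|X_r|\ll N^{1/2}$ and $|Y_r|\ll N^{1/2}$ for every $r$. By (\ref{eq:three}), both $E^-$ and $E^+$ have size $\ll N^{3/2}$. By (\ref{eq:many}), both have size $\gg N^{3/2}$.

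Since $|X_1\times X_2|\ll N$, there is $a^-\in X_1\times X_2$ such that $(a^-,\ell^-)\in E^-$ for $\gg N^{1/2}$ values of $\ell^-$. Likewise, there is $\ell^+\in Y_3\times Y_4$ such that $(a^+,\ell^+)\in E^+$ for $\gg N^{1/2}$ values of $a^+$. For all these $a^+$ and $\ell^-$, concatenation gives
\[(a^-a^+,\ \ell^-\ell^+)\in I.\]
The first entry depends only on $a^+$ and the second only on $\ell^-$. So $I$ contains a product $A\times A'$ with $|A|,|A'|\gg N^{1/2}$. For large $N$ this contradicts (c).
\end{proof}

\section{Proof of the classification: the division ring}\label{sec:div}

In this section and the next, $(R,t)$ denotes either $(\Z,2)$ or $(\F_p[t],t)$ for a prime $p$, and $F$ is the fraction field of $R$. In both cases the powers of $t$ are distinct.

\subsection{A covering lemma}

Let $\tau$ be a quasi-endomorphism of an abelian group $G$, and put
\[S_\tau=\{(u_1,\dots,u_6)\in G^6:(u_1-u_2-u_3+u_4,\ u_5-u_6)\in\tau\}.\]
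A map $\phi$ from a set $U\subseteq G$ to an $F$-vector space is \defemph{compatible} with $\tau$ if
\[t(\phi u_1-\phi u_2-\phi u_3+\phi u_4)=\phi u_5-\phi u_6\]
for all $(u_1,\dots,u_6)\in S_\tau\cap U^6$. For example, a homomorphism under which $\tau$ induces multiplication by $t$ is compatible with $\tau$.

\begin{lem}\label{lem:cover}
Let $U\subseteq G$ be finite and nonempty, with $|\tau(U-U)+U|\le C|U|$. If $\phi\colon U\to W$ is compatible with $\tau$, then the $F$-span of $\phi(U)-\phi(U)$ has dimension at most $C$.
\end{lem}
\begin{proof}
Following Ruzsa, choose a maximal set $X\subseteq U^2$ such that the sets $\tau(x-x')+U$, for $(x,x')\in X$, are pairwise disjoint. Each has at least $|U|$ elements, so $|X|\le C$. Let $W_0$ be the span of the vectors $\phi x-\phi x'$ with $(x,x')\in X$.

Let $u,u'\in U$. By maximality, $\tau(u-u')+U$ meets $\tau(x-x')+U$ for some $(x,x')\in X$. As $\tau$ is a subgroup, there are $v,v'\in U$ with $(u,u',x,x',v,v')\in S_\tau$. Hence
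\[t(\phi u-\phi u')\equiv\phi v-\phi v'\pmod{W_0}.\]
So the image of $\phi(U)-\phi(U)$ in $W/W_0$ is a finite set closed under multiplication by $t$. Since the powers of $t$ are distinct, this image is $\{0\}$.
\end{proof}

\subsection{Restricting the division ring}

\begin{thm}\label{thm:ring}
Let $\calD$ be a non-trivial strongly minimal structure definable in $\calS^*$. Then its division ring $K$ is an algebraic extension of a finite field or a finite-dimensional central division algebra over a global field.
\end{thm}
\begin{proof}
By Theorem \ref{thm:mod}, $\calD$ is locally modular, so $K$ is defined. If $K$ is algebraic over a finite prime field, then it is commutative by Jacobson's theorem \cite{Her68}, and we are done. Otherwise $K$ contains a copy of one of our fields $F$. We will show that $K$ has finite dimension as a left $F$-vector space.

Choose a countable $\calD_0\preceq\calD$, and take $G$, $G_0$, and $\pi\colon G\to V$ from Fact \ref{fact:group}. Once $D_0$ is named, $\calD$ weakly eliminates imaginaries \cite[\S8.4]{TZ12}. Finite sets of words can be coded by listing them in lexicographic order. We may therefore regard $G$ as a definable set of words.

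Let $E$ be a countable set of positions such that any two distinct elements of $G_0$ differ somewhere on $E$. Call $U\subseteq G$ \emph{good} if it is a full $J$-cell of $G$ for a window $J$ disjoint from $E$. By Lemma \ref{lem:window} there are arbitrarily large good sets. For good $U$, let $L_U\subseteq V$ be the $F$-span of $\pi(U-U)$. We make three observations, in which the constants do not depend on $U$.

First, there is $C_0$ such that $\pi$ is at most $C_0$-to-one on $U$. Indeed, by Lemma \ref{lem:image} applied to subtraction, $U-U$ has boundedly many restrictions to $E$. So it contains boundedly many elements of $G_0$.

Second, there is an integer $d$ with $\dim_F L_U\le d$. To see this, let $\tau$ be a definable quasi-endomorphism inducing $t$. Lemma \ref{lem:image}, applied to the relation $y\in\tau(x_1-x_2)+x_3$, gives $d$ with $|\tau(U-U)+U|\le d|U|$. Now apply Lemma \ref{lem:cover} to $\pi|_U$.

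Third, for each $s\in K$ there is $C(s)$ such that $s\,\pi(U)$ meets at most $C(s)$ cosets of $L_U$. Let $\sigma$ be a definable quasi-endomorphism inducing $s$. Lemma \ref{lem:image} gives $C(s)$ with $|\sigma(U)+U|\le C(s)|U|$. Choose a maximal $X\subseteq U$ such that the sets $\sigma(x)+U$, for $x\in X$, are pairwise disjoint. Then $|X|\le C(s)$. By maximality, for every $u\in U$ there is $x\in X$ with $s\,\pi u-s\,\pi x\in\pi(U-U)\subseteq L_U$.

Now let $s_0,\dots,s_d\in K$, and choose a good $U$ with $|U|>C_0\,C(s_0)\cdots C(s_d)$. By the third observation, there are more than $C_0$ elements $u\in U$ for which the tuple of cosets $(s_i\,\pi u+L_U)_{0\le i\le d}$ is the same. By the first, two of them, $u$ and $u'$, have $v=\pi u-\pi u'\ne0$. The vectors $s_0v,\dots,s_dv$ all lie in $L_U$. By the second observation, $\sum_i\alpha_is_iv=0$ for some $\alpha_i\in F$, not all zero. Since $v\ne0$ and $K$ is a division ring, $\sum_i\alpha_is_i=0$. Thus $K$ has left dimension at most $d$ over $F$.

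Right multiplication now embeds the opposite ring of $K$ in a matrix ring over $F$, so $K$ satisfies a polynomial identity. By Kaplansky's theorem \cite{Her68}, a division ring satisfying a polynomial identity is finite-dimensional over its centre. Let $Z$ be the centre of $K$. The field $ZF\subseteq K$ is a finite extension of both $F$ and $Z$. So $Z$ has a finite extension that is a global field, and hence $Z$ is itself a global field.
\end{proof}

\subsection{Realizing the division rings}

\begin{lem}\label{lem:global}
Every finite-dimensional central division algebra $K$ over a global field is the division ring of an automatic strongly minimal structure in a finite language.
\end{lem}
\begin{proof}
Choose $F$ in the centre of $K$ with $n=[K:F]$ finite. Let $\Lambda$ be an $R$-order in $K$, that is, an $R$-subalgebra which is free of rank $n$. Consider the left $\Lambda$-module
\[G=\Lambda[1/t]/\Lambda,\]
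with symbols for addition and for finitely many generators of the ring $\Lambda$. As an $R$-module, $G\cong(R[1/t]/R)^n$. Each element of $R[1/t]/R$ has a unique finite expansion $\sum_{i\ge1}a_it^{-i}$, with digits in $\{0,1\}$ or in $\F_p$ respectively. In these expansions addition and multiplication by $t$ are automatic. Each element of $\Lambda$ acts by a matrix over $R$, so $G$ is automatic.

Every nonzero element of $R$ acts on $G$ surjectively and with finite kernel. The same holds for every nonzero $\lambda\in\Lambda$, because $\lambda\lambda'=\lambda'\lambda\in R\setminus\{0\}$ for some $\lambda'\in\Lambda$.

Let $G^*$ be a sufficiently saturated elementary extension of $G$, and let $H$ be a small submodule containing $G$. By quantifier elimination for modules \cite[\S3.3]{TZ12}, every formula in one variable $x$ over $H$ is equivalent to a Boolean combination of formulas
\begin{equation}\label{eq:pp}
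\exists y\ (Ay+bx=h),
\end{equation}
where $y$ is a tuple of variables, $A$ is a matrix over $\Lambda$, $b$ is a column over $\Lambda$, and $h$ is a column over $H$. Suppose that $b$ is in the right $K$-span of the columns of $A$. Then $br=Ac$ for some nonzero $r\in R$ and some column $c$ over $\Lambda$. Writing $x=rx'$ gives $bx=A(cx')$, so the truth of (\ref{eq:pp}) does not depend on $x$. Otherwise there is a row $\rho$ over $\Lambda$ with $\rho A=0$ and $\rho b\ne0$. Then (\ref{eq:pp}) implies $(\rho b)x=\rho h$, which has finitely many solutions.

It follows that $G$ is strongly minimal, and that $x\in\acl(H)$ if and only if $\lambda x\in H$ for some nonzero $\lambda\in\Lambda$. The quotient $G^*/G$ is divisible and torsion-free over $R$, so it is a left $K$-vector space. We have shown that algebraic dependence over $G$ is linear dependence in this space. Hence the division ring of $G$ is $K$.
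\end{proof}

\begin{lem}\label{lem:finite}
For every algebraic extension $K$ of $\F_p$, some infinite $K$-vector space is automatic.
\end{lem}
\begin{proof}
If $K$ is finite, take the space of finitely supported sequences over $K$. Otherwise write $K$ as the union of finite fields $\F_p=K_0\subsetneq K_1\subsetneq\cdots$, and put $d_n=[K_n:\F_p]$. We build an $\F_p$-basis $b_0=1,b_1,b_2,\dots$ of $K$. Given the basis $(b_i)_{i<d_n}$ of $K_n$, choose a basis $c_0=1,c_1,\dots$ of $K_{n+1}$ over $K_n$ and put $b_{i+jd_n}=b_ic_j$. Then, for all $n$ and $j$, the block $(b_{i+jd_n})_{i<d_n}$ is a multiple of the block $(b_i)_{i<d_n}$.

Write each element of $K$ as the finite word of its coordinates. Addition is performed letter by letter. Multiplication by an element of $K_n$ applies the same matrix to each block of $d_n$ letters. So $K$ is automatic as a vector space over itself.
\end{proof}

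\begin{proof}[Proof of Theorem \ref{thm:main}]
The conclusions about $\calD$ depend only on its theory, so we may assume that $\calD$ is definable in $\calS^*$. They then follow from Theorems \ref{thm:mod} and \ref{thm:ring}. An infinite $K$-vector space is strongly minimal with division ring $K$, so the converse follows from Lemmas \ref{lem:global} and \ref{lem:finite}.
\end{proof}

\section{Proof of Theorem \ref{thm:prime}}\label{sec:prime}

We now return to finite words. We show that an automatic abelian group is generated by finitely many sequences of the form $uv^jw$. Lemma \ref{lem:cover} will show that the images of these sequences in $V$ satisfy linear recurrences, so that only finitely many primes of $R$ can occur in their denominators.

\begin{lem}\label{lem:generate}
An automatic abelian group $G$ is generated by a finite union of subsets of the form $uv^*w$.
\end{lem}
\begin{proof}
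Order $G$ by length and then lexicographically. This is an automatic well-order. Let $X$ be the set of $z\in G$ that cannot be written as $x+y-y'$ with $x,y,y'<z$. Then $X$ is regular, and by induction along the order it generates $G$.

Suppose that $z'<z$ are elements of $X$ of length $n+1$. The sets $z+G_{\le n}$ and $z'+G_{\le n}$ are disjoint, since otherwise $z=z'+y-y'$ with $y,y'\in G_{\le n}$. By Fact \ref{fact:growth}(b), all these translates lie in $G_{\le n+c}$ for a constant $c$. By Fact \ref{fact:growth}(a), $X$ has a bounded number of words of each length. Now apply Fact \ref{fact:growth}(c).
\end{proof}

\begin{lem}\label{lem:recurrence}
Let $G$ be an automatic abelian group with an automatic quasi-endomorphism $\tau$. Let $\pi\colon G\to V$ be a homomorphism to an $F$-vector space under which $\tau$ induces multiplication by $t$. If $uv^*w\subseteq G$, then $\pi(uv^*w)$ lies in a finitely generated $R[1/a]$-submodule of $V$ for some nonzero $a\in R$.
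\end{lem}
\begin{proof}
We may assume that $v$ is nonempty, so that $G$ is infinite. Put $g(j)=uv^jw$. Let $\calA$ and $\calA'$ be complete deterministic automata for $G$ and $S_\tau$, with $q$ and $q'$ states. Put
\[j_0=q^{q+1}(q')^{(q+1)^6}\qquad\text{and}\qquad n_0=|uv^{j_0}|.\]
Choose a set $P$ of at most $q+1$ words of length $n_0$ that contains $uv^{j_0}$ and, for each state of $\calA$ reachable in exactly $n_0$ steps, a word reaching that state. Let $G'$ be the set of elements of $G$ with a prefix in $P$.

For $0\le j\le j_0$, record the states reached after $|uv^j|$ letters by $\calA$ on each word of $P$ and by $\calA'$ on each tuple in $P^6$. There are at most $j_0$ possible records, so two indices $j_1<j_2$ give the same one. Put $e=j_2-j_1$. For $x\in G'$, write $x=x_1x_2x_3$ with $|x_1|=|uv^{j_1}|$ and $|x_1x_2|=|uv^{j_2}|$, and define
\[\theta_h(x)=x_1x_2^{h+1}x_3\qquad(h\in\N).\]
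By the choice of $j_1$ and $j_2$, each $\theta_h$ maps $G'$ into $G$ and maps $S_\tau\cap(G')^6$ into $S_\tau$. Hence the map
\[\phi\colon G'\to V^{\N},\qquad \phi(x)=(\pi\theta_h(x))_{h\in\N},\]
is compatible with $\tau$. For $j\ge j_0$ we have $g(j)\in G'$ and $\theta_h(g(j))=g(j+he)$.

Let $U_n=G'\cap G_{\le n}$. Any element of $G_{\le n}$ of length at least $n_0$ can be turned into an element of $U_n$ by changing its first $n_0$ letters. So $|G_{\le n}|/|U_n|$ is bounded for large $n$. By Fact \ref{fact:growth}(a) and (b), there is $C$ such that
\[|\tau(U_n-U_n)+U_n|\le C|U_n|\]
for all large $n$. By Lemma \ref{lem:cover}, the span of $\phi(U_n)$ has dimension at most $C+1$. The sets $U_n$ increase to $G'$, so the same holds for $\phi(G')$.

Fix $j$ with $j_0\le j<j_0+e$. The vectors $\phi(g(j+ie))$, for $i\in\N$, are linearly dependent over $F$. Clearing denominators gives $a_0,\dots,a_r\in R$, with $a_r\ne0$, such that
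\[\sum_{i=0}^ra_i\,\pi g(j+(h+i)e)=0\qquad\text{for all }h\in\N.\]
So all terms of the sequence $(\pi g(j+he))_{h\in\N}$ lie in the $R[1/a_r]$-module generated by its first $r$ terms. These $e$ sequences account for every $\pi g(j)$ with $j\ge j_0$. We can therefore take $a$ to be the product of the $e$ leading coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
Let $\calD$ be as in the theorem, and suppose that $\calD_0$ is a proper elementary substructure. Take $G$ and $\pi\colon G\to V$ from Fact \ref{fact:group}. A strongly minimal theory has no Vaughtian pairs, even in imaginary sorts, so $V\ne0$. In case (iii) the division ring contains one of our fields $F$. The group $G$, together with a definable quasi-endomorphism inducing $t$, is interpretable in $\calD$ and hence automatic.

Since $\pi$ is surjective, Lemmas \ref{lem:generate} and \ref{lem:recurrence} show that $V$ is a finitely generated $R[1/a]$-module for some nonzero $a\in R$. But $V$ is a nonzero $F$-vector space, so it has $F$ as a quotient. As $R$ has infinitely many primes, $F$ is not a finitely generated $R[1/a]$-module, a contradiction.

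Finally, the prime model of the theory embeds elementarily in $\calD$, and by what we have proved this embedding is onto.
\end{proof}

\section{Further Results}\label{sec:fur}

Theorems \ref{thm:mod} and \ref{thm:ring} allow infinite words and arbitrary parameters. They therefore cover more than B\"uchi arithmetic, including some ambient structures with undecidable theories.

\begin{cor}
The classification in Theorem \ref{thm:main} also holds for strongly minimal structures that are
\begin{enumerate}[\normalfont (a)]
\item interpretable in the expansion of $(\N,+,V_k)$ by predicates for all subsets of $k^{\N}$; or
\item injectively $\omega$-automatic, meaning that their elements are infinite words and B\"uchi automata recognize their universe and basic relations.
\end{enumerate}
\end{cor}
\begin{proof}
Structures of both kinds are definable in $\calS$, so they have elementary extensions definable in $\calS^*$. In (a), a subset of $k^{\N}$ is defined using its set of exponents as a parameter, and quotients are eliminated as before.
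\end{proof}

The next two corollaries concern structures that need not be strongly minimal.

\begin{cor}
Let $\calM$ be a superstable structure interpretable in a model of B\"uchi arithmetic. Then every stationary type of $U$-rank one in its theory is locally modular. If $\calM$ has finite $U$-rank, in particular if it has finite Morley rank, then it is one-based, and every group interpretable in $\calM$ has an abelian subgroup of finite index.
\end{cor}
\begin{proof}
Buechler \cite{Bue85,Bue87} proved that, in a superstable theory, a stationary type of $U$-rank one that is not locally modular has Morley rank one. Such a type contains a strongly minimal formula. The structure induced on that formula is interpretable in a model of B\"uchi arithmetic, contrary to Theorem \ref{thm:main}. A theory of finite $U$-rank in which all stationary types of $U$-rank one are locally modular is one-based \cite[Chapter 2]{Pil96}. The last statement holds in every stable one-based theory \cite{HP87}.
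\end{proof}

\begin{cor}
Suppose that an uncountably categorical theory has an automatic model that is not prime. Then its strongly minimal sets are trivial, or their division ring is an algebraic extension of a finite field.
\end{cor}
\begin{proof}
Let $\calM$ be this model and let $\calM_0\prec\calM$ be prime. Choose a strongly minimal set definable over $M_0$, and give it the structure induced over $M_0$. This structure is automatic. Its points in $\calM_0$ form an elementary substructure, which is proper because the theory has no Vaughtian pairs. By Theorems \ref{thm:main} and \ref{thm:prime}, it falls under case (i) or (ii). Any other strongly minimal set in the theory is non-orthogonal to this one, so it falls under the same case.
\end{proof}

Our arguments leave two natural classes untouched. For quotients of sets of infinite words, a cell may collapse to a single element, as happens for equality up to finitely many letters. For tree automata, the map $(X,Y)\mapsto X0\cup Y1$ on subsets of the binary tree is a definable injection, so Lemma \ref{lem:image} has no analogue.

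\begin{ques}
Does the classification in Theorem \ref{thm:main} hold for every strongly minimal structure interpretable in $\calS$?
\end{ques}

\begin{ques}
Is every strongly minimal structure interpretable in the monadic second-order theory of the binary tree locally modular?
\end{ques}

\end{document}
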